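# Special scrolls with general moduli: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calabri, Ciliberto, Flamini and Miranda described the components of the Hilbert scheme of smooth, linearly normal special scrolls whose base curve has general moduli. We give a short proof of their theorem, under a weaker bound on the degree. The scrolls through a given special curve are parametrized by an open subset of a projective bundle over its Picard variety. The vanishing of a $2\times2$ determinant recovers the curve from the scroll, even over a non-reduced base. Together these facts identify an open subscheme of each component explicitly.

## 1. The theorem

We work over $\mathbb C$, with schemes of finite type. Curves are smooth, connected and projective of genus $g\ge3$, with canonical bundle $K$. The symbol $\mathbb P$ denotes rank-one quotients.

Fix $d$ and $i\ge1$. Put $R=d-2g+1+i$ and $\mathbb P^R=\mathbb P(V)$. A *scroll* is a surface $S=\mathbb P(F)\subset\mathbb P^R$, where $F$ is a very ample bundle of rank $2$ and degree $d$ on a curve $C$, embedded by an isomorphism $V\cong H^0(F)$. Thus $S$ is smooth and linearly normal, of speciality $h^1(F)=i$. Let $\mathcal H=\operatorname{Hilb}(d,g,i)$ be the open subscheme of the Hilbert scheme that parametrizes these scrolls.

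A *section* $\Gamma=\mathbb P(L)\subset S$ corresponds to an extension of line bundles
$$0\to N\to F\to L\to0. \tag{1}$$
Its degree is $\deg L$ and its speciality is $h^1(L)$. It is *special* if $h^1(L)>0$. Let $Z_m\subset\mathcal H$ be the set of scrolls having a section of degree $m$ and speciality $i$. Such a section is automatically the only special one (Lemma 2).

Call $m$ *admissible* if $(g,i,m)=(3,1,4)$ or
$$g+3-i\le m\le\lfloor g/i\rfloor-1+g-i.$$
With $h=m-g+i$, these inequalities say that $h\ge3$ and $i(h+1)\le g$. Put
$$\delta_m=7(g-1)+(R+1)(R+1-i)+(d-m-g+1)i-(d-2m+g-1).$$

**Theorem.** *Assume $g\ge4i$ or $(g,i)=(3,1)$, and let $d\ge3g+1$.*

**(i)** *If $i=1$, then $\mathcal H$ is smooth and irreducible, dominates $\mathcal M_g$, and has dimension*
$$7(g-1)+(d-2g+3)^2-(d-2g+3).$$
*The special section of its general scroll is a canonical curve. For admissible $m$, the locus $Z_m$ is locally closed and irreducible, dominates $\mathcal M_g$, and has codimension $2g-2-m$.*

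**(ii)** *If $i\ge2$ and $m$ is admissible, there is exactly one irreducible component $\mathcal H^m$ of $\mathcal H$ that dominates $\mathcal M_g$ and has its general point in $Z_m$. It is generically smooth of dimension $\delta_m$.*

**(iii)** *If $i\ge2$ and $(i-1)(d-3g+i+2)>g$, the $\mathcal H^m$ are the only components dominating $\mathcal M_g$.*

### Previous results

Calabri, Ciliberto, Flamini and Miranda [CCFM, Theorem 6.1] obtained (i), with generic smoothness in place of smoothness, and (ii). They assume
$$d\ge\lfloor7g/2\rfloor-2i+2\quad(i\ne2),\qquad d\ge4g-3\quad(i=2). \tag{2}$$

These bounds imply all of ours. Indeed, $g\ge4i$ gives $\lfloor g/2\rfloor\ge2i$, so (2) gives $d\ge3g+1$. For $(g,i)=(3,1)$ it reads $d\ge10$. For $i=2$, the inequality in (iii) is exactly $d\ge4g-3$. For $i\ge3$, its two factors $x,y$ are at least $2$ and satisfy $x+y\ge\lfloor g/2\rfloor+3$, so $xy\ge2(x+y-2)>g$.

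The proof in [CCFM] has four parts:

1. It quotes a theorem of Fuentes García and Pedreira [FP], refining one of C. Segre, on the special section. This is also what gives their version of (iii).
2. It builds families of extensions and finds their dimensions using Maruyama's description of the automorphisms of ruled surfaces.
3. It computes the cohomology of the normal bundle of $S$. This is the main technical step. It separates $i=1$, $i=2$ and $i\ge3$, and uses multiplication theorems of Castelnuovo and Butler.
4. For $i=1$, it uses degenerations of internal projections.

Ciliberto and Flamini [CF] later treated existence and generic smoothness for $i=1$ and $3g+1\le d\le4g-5$ by a similar normal bundle computation. I know of no other proof of the full theorem.

### What is new

The proof below uses none of these four parts. It rests on two observations.

- Start from the embedded curve $\Gamma$. A scroll with section $\Gamma$ is then a line bundle quotient of $\Omega_{\mathbb P^R}(1)|_\Gamma$. These quotients have a smooth parameter space, and there are no automorphisms to subtract (Proposition 3).
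- For the general such scroll, the determinant of $K\otimes F^\vee$ has no sections. This forces $\Gamma$ to follow every deformation of the scroll, so the parameter space is locally the Hilbert scheme itself (Proposition 5).

The uniform bound $d\ge3g+1$ and the smoothness everywhere in (i) are by-products.

Viewing scrolls as curves in a Grassmannian is classical; see [APS]. Studying a single bundle through its Serre dual, the determinants of pairs of sections, and its Petri map is standard in rank-two Brill–Noether theory; see [Te] and [CF].

## 2. Standard facts used

Besides basic deformation theory of Hilbert schemes [Ko, I.2], we use the following.

**Base change.** Let $\pi:C\to T$ be a family of curves and $G$ a vector bundle on $C$. Suppose that every section of every fibre $G_t$ extends locally over $T$. Then $\pi_*G$ and $R^1\pi_*G$ are locally free and commute with base change [Ha, III.12.11]. By relative duality, the same holds for
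$$\pi_*(\omega_\pi\otimes G^\vee)=(R^1\pi_*G)^\vee.$$
In particular, $\pi_*G=0$ if all $H^0(G_t)$ vanish. The base $T$ need not be reduced.

**Classical Brill–Noether theory** (see [ACGH, Chapter V]). Let $a,b\ge1$.

- **(B1)** On a general curve, the Petri map $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for every line bundle $L$ (Gieseker).
- **(B2)** On a general curve, line bundles with $(h^0,h^1)=(a,b)$ exist if and only if $ab\le g$. They then form a locus of pure dimension $g-ab$ (Kempf, Kleiman–Laksov, Griffiths–Harris). Its general member is very ample if $a\ge4$ (Eisenbud–Harris).
- **(B3)** If $ab\le g$, the pairs $(C,L)$ with $(h^0,h^1)=(a,b)$ form an irreducible family over a dense open subset of $\mathcal M_g$. This follows from [FL] and (B1) if $ab<g$, and is proved in [EH] if $ab=g$.
- **(B4)** On any curve, a general line bundle of degree at least $g+3$ is nonspecial and very ample (Halphen; [Ha, IV.6.1]).

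## 3. Scrolls and their special sections

Let $\mathbb G$ be the Grassmannian of lines in $\mathbb P^R$.

**Lemma 1.** *A morphism $T\to\mathcal H$ is the same as a family of curves $C\to T$ with a rank-two quotient bundle $V\otimes\mathcal O_C\to F$ defining a scroll on each fibre, up to isomorphism. Thus $\mathcal H$ is an open subscheme of the Hilbert scheme of curves in $\mathbb G$.*

*Proof.* A pair $(C,F)$ gives the flat family $\mathbb P(F)\subset\mathbb P^R\times T$.

Conversely, given a flat family $S$ of scrolls, let $C\subset\mathbb G\times T$ be its relative scheme of lines, and $F$ the tautological quotient. Since $g>0$, the lines on a scroll are its rulings. Their normal bundle in the scroll is $\mathcal O_{\mathbb P^1}$, which has no $H^1$. Hence $C\to T$ is smooth, and its fibres are the base curves.

The map $\mathbb P(F)\to S$ of smooth proper $T$-schemes is an isomorphism on fibres, hence an isomorphism. If $S$ came from a pair $(C',F')$, the classifying map $C'\to C$ is an isomorphism for the same reason. Finally, defining a scroll is an open condition on a curve in $\mathbb G$. ∎

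For a scroll, put
$$E=K\otimes F^\vee,\qquad\text{so that}\quad h^0(E)=i,\quad\deg E=4g-4-d.$$
Dualizing (1) identifies the sections of the scroll with the line subbundles $A=K\otimes L^{-1}$ of $E$. By Serre duality,
$$h^0(A)=h^1(L),\qquad h^0(E/A)=h^1(N).$$

**Lemma 2.** *(a) Every scroll has a special section, and every section has speciality at most $i$. A section of speciality $i$ is the only special section.*

*(b) If $h^0(\det E)<\max(1,i-1)$, then a special section has speciality $i$ and $H^1(N)=0$.*

*Proof.* (a) Each nonzero element of $H^0(E)$ lies in exactly one line subbundle. Also $H^0(A)\subset H^0(E)$, with equality exactly when the speciality is $i$.

(b) Let $h^0(A)>0$. If also $h^0(E/A)>0$, then addition of divisors [Ha, IV.5.5] gives
$$h^0(\det E)\ge h^0(A)+h^0(E/A)-1\ge\max(1,i-1).$$
So $h^0(E/A)=0$, and therefore $h^0(A)=i$. ∎

## 4. The scrolls through a given curve

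Fix $m\le2g-2$ with $h=m-g+i\ge2$. For other $m$ the set $Z_m$ is empty, since $L$ must be special and very ample. Note that $d-m\ge g+3$. Put
$$n=d-m-g+1=R-h.$$

Let $B$ be the scheme of pairs $\Gamma\subset\Lambda$, where $\Lambda\subset\mathbb P^R$ is an $h$-plane and $\Gamma$ is a curve of genus $g$ and degree $m$, embedded in $\Lambda$ by the complete linear series of $L=\mathcal O_\Gamma(1)$. Thus $h^1(L)=i$. The scheme $B$ is a locally trivial fibration over the Grassmannian of $h$-planes, with fibre open in the Hilbert scheme of $\mathbb P^h$.

For a point of $B$, let
$$M=\ker(V\otimes\mathcal O_\Gamma\to L),$$
a bundle of rank $R$ and degree $-m$. Let $q:M\to N$ be a surjection onto a nonspecial line bundle of degree $d-m$. Then
$$F=(V\otimes\mathcal O_\Gamma)/\ker q$$
is an extension (1). Geometrically, $q$ chooses a line through each point of $\Gamma$.

Let $X$ be the open subscheme of the relative Quot scheme of $M$ over $B$ consisting of those $q$ for which $F$ defines a scroll. We obtain morphisms
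$$B\longleftarrow X\stackrel{f}{\longrightarrow}\mathcal H.$$
They have the following description.

> $(*)$ Lifting a family $(C,F)$ of scrolls over $T$ to $X$ is the same as giving a line bundle quotient $F\to L$ which, on every fibre, has degree $m$, speciality $i$ and nonspecial kernel.

Indeed, a lift gives such a quotient by construction. Conversely, given the quotient, each map $V=H^0(F_t)\to H^0(L_t)$ is onto. By base change, $\pi_*L$ is a locally free quotient of $V\otimes\mathcal O_T$ of rank $h+1$. We recover $\Lambda=\mathbb P(\pi_*L)$ and $\Gamma=\mathbb P(L)$, and $q$ is the restriction of $V\otimes\mathcal O_C\to F$ to $M$.

By $(*)$ and Lemma 2(a), $f$ is injective on points and $f(X)\subset Z_m$.

**Proposition 3.** *The morphism $X\to B$ is smooth and surjective, with irreducible fibres of dimension $g-1+m+Rn$. Over each point of $B$, a general $N\in\operatorname{Pic}^{d-m}(\Gamma)$ occurs.*

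*Proof.* The bundle $M^\vee\otimes N$ is a quotient of $V^\vee\otimes N$, so it has no $H^1$ when $N$ is nonspecial. By Riemann–Roch,
$$\dim\operatorname{Hom}(M,N)=m+Rn.$$
Étale locally on $B$, choose a Poincaré bundle. These spaces then form a vector bundle over the nonspecial locus of the relative Picard scheme, and $X$ is open in the associated bundle of projective spaces.

For surjectivity and the last assertion, take $N$ general. It is nonspecial and very ample by (B4), so $F=N\oplus L$ is very ample. Any isomorphism $V\cong H^0(N)\oplus H^0(L)$ compatible with the given map $V\to H^0(L)$ yields a point of $X$. ∎

Scrolls in $Z_m$ whose bundle $N$ is special do not lie in $f(X)$, but they lie in its closure.

**Lemma 4.** *Every scroll in $Z_m$ is a limit of scrolls in $f(X)$ with the same base curve.*

*Proof.* We move $N$ in (1), keeping $C$ and $L$ fixed. Let $P$ be an affine neighbourhood of $[N]$ in $\operatorname{Pic}^{d-m}(C)$, and $\mathcal N$ a Poincaré bundle on $C\times P$. Coherent sheaves on $C\times P$ have no $H^2$, so the restriction map
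$$H^1(C\times P,\mathcal N\otimes L^{-1})\to H^1(C,N\otimes L^{-1})$$
is onto. Hence (1) belongs to a family of extensions $0\to N_p\to F_p\to L\to0$, with $p\in P$.

We have $h^1(F_p)\ge h^1(L)=i$, so equality holds near $[N]$ by semicontinuity. After shrinking $P$, the isomorphism $V\cong H^0(F)$ therefore extends to the family and embeds each $\mathbb P(F_p)$. For general $p$ the bundle $N_p$ is nonspecial, and then the scroll lies in $f(X)$ by $(*)$. ∎

## 5. Recovering the curve from the scroll

Let $\mathcal H^\circ\subset\mathcal H$ be the set of scrolls for which $H^0(\det E)=0$ and the global sections of $E$ have no common zero.

**Proposition 5.** *The set $\mathcal H^\circ$ is open, and $f:f^{-1}(\mathcal H^\circ)\to\mathcal H$ is an open immersion of schemes.*

*Proof.* Consider any family $(\pi:C\to T,F)$ of scrolls, and put $E=\omega_\pi\otimes F^\vee$. All sections of $F_t$ extend, because they come from $V$. By base change, $\pi_*E$ is locally free of rank $i$, and
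$$\operatorname{ev}:\pi^*\pi_*E\to E$$
restricts to the evaluation map on each fibre. Semicontinuity and the properness of $\pi$ show that $\mathcal H^\circ$ is open.

Now suppose that $T$ maps to $\mathcal H^\circ$. Then $\pi_*\det E=0$, so
$$\textstyle\bigwedge^2\operatorname{ev}=0.$$
Locally on $C$, the map $\operatorname{ev}$ is thus a $2\times i$ matrix whose $2\times2$ minors vanish. One entry is a unit, since the sections have no common zero. Every column is therefore a multiple of the column containing that unit. Hence *the image of $\operatorname{ev}$ is a line subbundle $A\subset E$*.

By Lemma 2, the quotient $F\to\omega_\pi\otimes A^{-1}$ is the unique special section on each fibre, and it has speciality $i$ and nonspecial kernel. Its degree is locally constant. Taking $T=\mathcal H^\circ$, we see that $\mathcal H^\circ\cap Z_m$ is open in $\mathcal H$. By $(*)$, every morphism from a scheme $T$ to this open subscheme lifts to $X$.

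The lift is unique. Any lift gives a line subbundle $A'\subset E$ with $H^0(E_t/A'_t)=0$ for all $t$. Then $\pi_*(E/A')=0$, so $\operatorname{ev}$ factors through $A'$. Thus $A\subset A'$, and these two line subbundles coincide.

Therefore $f^{-1}(\mathcal H^\circ)\to\mathcal H^\circ\cap Z_m$ is bijective on $T$-points for every $T$, and so is an isomorphism. ∎

## 6. Proof of the theorem

It remains to insert the classical description of $B$. For an open set $U\subset\mathcal M_g$, a subscript $U$ denotes the part lying over $U$.

**Lemma 6.** *If $m$ is admissible, then $B$ dominates $\mathcal M_g$, and for a suitable dense open $U$ the scheme $B_U$ is smooth and irreducible of dimension*
$$4(g-1)+(h+1)(R+1-i).$$
*If $i=1$, then for any $m$ the whole of $B$ is either empty or smooth and irreducible of this dimension.*

*Proof.* A point of $B$ is a pair $(C,L)$, with $L$ very ample and $(h^0,h^1)=(h+1,i)$, together with a surjection $V\to H^0(L)$, up to isomorphism. Over a family of pairs, the surjections form an open subset of a vector bundle.

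Dominance follows from (B2), or from the canonical embedding when $g=3$. Irreducibility of $B_U$ follows from (B3). If $i=1$, then $L=K(-D)$ with $D$ effective of degree $2g-2-m$. The pairs $(C,D)$ form an irreducible family over all of $\mathcal M_g$, and the conditions on $L$ are open in it. So $B$ is irreducible if nonempty.

By the Euler sequence, $H^1(T_\Lambda|_\Gamma)$ is dual to the kernel of the Petri map of $L$. This kernel vanishes over a suitable $U$ by (B1). It vanishes on every curve if $i=1$, since the Petri map is then multiplication by one nonzero section. In these cases $H^1(N_{\Gamma/\Lambda})=0$, so $B$ is smooth of dimension
$$(h+1)(R-h)+\chi(N_{\Gamma/\Lambda})=(h+1)(R-h)+(h+1)(h+1-i)+4(g-1).\qquad∎$$

Take $U$ as in Lemma 6, with $U=\mathcal M_g$ if $i=1$, and suppose $B_U\neq\emptyset$. By Proposition 3, $X_U$ is smooth and irreducible. Using $R+1=n+h+1$ and $d=n+m+g-1$, we find
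$$
\begin{aligned}
\dim X_U&=4(g-1)+(h+1)(R+1-i)+g-1+m+Rn\\
&=5(g-1)+(R+1)^2-i(h+1)+m-n\\
&=\delta_m.
\end{aligned}
$$
Lemma 4 gives
$$f(X_U)\subset (Z_m)_U\subset\overline{f(X_U)}. \tag{3}$$
Since $f$ is injective, $(Z_m)_U$ is irreducible and its closure has dimension $\delta_m$. It dominates $\mathcal M_g$ when $m$ is admissible.

### Proof of (i)

Let $Q=\ker(V\otimes\mathcal O_C\to F)$, so that $T_{\mathbb G}|_C=Q^\vee\otimes F$. Serre duality gives
$$H^1(T_{\mathbb G}|_C)^\vee=H^0(Q\otimes E)=\ker\big(H^0(F)\otimes H^0(E)\to H^0(F\otimes E)\big).$$
This is zero, because $H^0(E)$ is spanned by one nonzero section. Hence $H^1(N_{C/\mathbb G})=0$. By Lemma 1, $\mathcal H$ is smooth at every point, of dimension
$$\chi(N_{C/\mathbb G})=(R+1)\chi(F)-\chi(F^\vee\otimes F)-\chi(T_C)=(R+1)R+7(g-1).$$
This is the stated dimension, as $R+1=d-2g+3$.

By Lemma 2(a), $\mathcal H$ is the disjoint union of finitely many $Z_m$. The set $Z_m$ is the locus where the nonzero section of $E$ vanishes on a divisor of degree $2g-2-m$. That degree is upper semicontinuous, so $Z_m$ is locally closed. If $Z_m$ is nonempty, then so is $B$ by Lemma 4, and by (3) $Z_m$ is irreducible of dimension
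$$\delta_m=(R+1)R+7(g-1)-(2g-2-m).$$
Only $Z_{2g-2}$ has full dimension, so it is dense and $\mathcal H$ is irreducible. For the scrolls in its dense subset $f(X)$, the special section is embedded by the complete series $|K|$. The dominance statements were proved above. ∎

### Proof of (ii)

We first show that $f(X_U)$ meets $\mathcal H^\circ$. On a general curve, the bundles $A=K\otimes L^{-1}$ have $(h^0,h^1)=(i,h+1)$ and vary in dimension $g-i(h+1)$. If $A$ has a base point $p$, then $A(-p)$ has $(h^0,h^1)=(i,h+2)$. By (B2), such $A$, if there are any, vary in dimension at most
$$g-i(h+2)+1<g-i(h+1).$$
So $A$ is globally generated at a general point of $B_U$. (A similar count appears in [CCFM, §5].) The sections of $E\supset A$ then have no common zero.

Over this point choose $N$ general, as Proposition 3 allows. Then $\det E=K^2\otimes L^{-1}\otimes N^{-1}$ is a general line bundle of degree $4g-4-d<g$, so it has no sections. The scroll therefore lies in $\mathcal H^\circ$.

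By Proposition 5, a dense open subscheme of the smooth irreducible scheme $X_U$ is an open subscheme of $\mathcal H$. Hence
$$\mathcal H^m:=\overline{f(X_U)}$$
is a generically smooth component of dimension $\delta_m$. It dominates $\mathcal M_g$ and has its general point in $Z_m$. Any component with these two properties has its general point in $(Z_m)_U$, so it equals $\mathcal H^m$ by (3). ∎

### Proof of (iii)

Take any scroll over a general curve $C$. If $h^0(\det E)\ge i-1$, then Riemann–Roch gives $h^1(\det E)\ge d-3g+i+2$. The product of these two dimensions would exceed $g$, contradicting (B1).

So Lemma 2(b) applies, and the scroll lies in some $Z_m$. By (B1), $i(h+1)\le g$. Also $h\ge3$, since $L$ is very ample and a general curve of genus at least $4$ is not a smooth plane curve. Thus $m$ is admissible, and the scroll lies in $\mathcal H^m$ by (3). Every component dominating $\mathcal M_g$ is therefore one of the $\mathcal H^m$. ∎
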